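\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\U}{\bm U}
\newcommand{\Ub}{\overline{\bm U}}
\newcommand{\F}{\bm F}
\newcommand{\n}{\bm n}
\newcommand{\m}{\bm m}
\newcommand{\G}{\mathcal G}
\allowdisplaybreaks

\title{Sharp admissibility and entropy conditions for the relativistic HLLC solver, and entropy stable Lagrangian schemes in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ling, Duan and Tang proved that, for an ideal gas, the HLLC solver of special relativistic hydrodynamics with Davis's wave speeds has admissible intermediate states. We treat general causal equations of state in any dimension. First, we find the exact threshold for an outer wave to preserve the physical constraints, and we characterize the equations of state for which Davis's speeds do so. Next, we give a necessary and sufficient condition for the specific entropy not to decrease across an outer wave. Davis's speeds violate it even for an ideal gas, and we construct explicit speeds that satisfy it for all data. Finally, we obtain Lagrangian schemes that preserve the constraints and satisfy all the fully discrete entropy inequalities based on the specific entropy. In one dimension the CFL constant is optimal. In several dimensions the scheme obeys the geometric conservation law exactly, and a time step depending only on the mesh suffices.
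\end{abstract}

\section{Introduction}

We study contact-resolving finite volume schemes for the $d$-dimensional equations of special relativistic hydrodynamics (RHD). With the speed of light equal to $1$, they read
\begin{equation}\label{rhd}
\partial_t\U+\sum_{\ell=1}^d\partial_{x_\ell}\F_{\bm e_\ell}(\U)=0,\qquad
\U=(D,\m,E),\qquad \F_{\n}(\U)=u_n\U+p\,(0,\n,u_n),
\end{equation}
where $u_n=\bm u\cdot\n$, $\gamma=(1-|\bm u|^2)^{-1/2}$ and
\begin{equation}\label{cons}
D=\rho\gamma,\qquad \m=Dh\gamma\bm u,\qquad E=Dh\gamma-p .
\end{equation}
Here $\rho,\bm u,p,h$ are the rest-mass density, velocity, pressure and specific enthalpy. We write $\varepsilon=\rho h-p$ for the total energy density in the rest frame. In the Lagrangian form of \eqref{rhd}, the flux through a material surface is $p\,(0,\n,u_n)$.

The equation of state (EOS) is a $C^2$ function $h(p,S)$ of $p>0$ and of the specific entropy $S$, which ranges over an open interval $I$. The density and the sound speed are given by $1/\rho=h_p$ and $c_s^2=1/(h\rho_p)$. We always assume:
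\begin{itemize}
\item[(E1)] $h_p>0$, $h_S>0$ and $0<c_s^2<1$;
\item[(E2)] for each $S$, $\rho(\cdot,S)$ maps $(0,\infty)$ onto itself, and $h\to1$ as $p\to0$;
\item[(E3)] for each $p$, $h\to\infty$ as $S\to\sup I$.
\end{itemize}
No genuine nonlinearity is assumed. Where indicated, we also assume that there is no cold pressure:
\begin{itemize}
\item[(E4)] for each $p$, $h\to1$ as $S\to\inf I$.
\end{itemize}
The ideal gas with adiabatic index $\Gamma\in(1,2]$ satisfies (E1)--(E4); see Example \ref{ex:eos} for other cases. The admissible set $\G$ consists of the vectors \eqref{cons} with $p>0$, $S\in I$ and $|\bm u|<1$. A scheme that stays in $\G$ is called physical-constraints-preserving (PCP).

Wu and Tang \cite{WT15,WT17} described $\G$ explicitly and built PCP schemes on the Lax--Friedrichs flux. Later PCP schemes use HLL fluxes \cite{CW,LT} or new limiters \cite{XDW,MUKB}. Wu \cite{Wu21} and Cui, Wu and Xu \cite{CWX} added the minimum principle for $S$. Xu and Wu \cite{XW} recently obtained fully discrete entropy inequalities for an EOS of the form $h=h(p/\rho)$. They use the Lax--Friedrichs flux with the speed of light as viscosity, and assume that the Riemann problem has an admissible entropy solution.

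Lax--Friedrichs and HLL fluxes smear contact discontinuities and do not give Lagrangian schemes. The HLLC solver of Mignone and Bodo \cite{MB} resolves contacts. Its PCP property was observed numerically in \cite{MB}, and was proved for the ideal gas with Davis's wave speeds by Ling, Duan and Tang \cite[Theorems 2.2 and 3.2]{LDT}, who used it to construct Lagrangian schemes for $d=1,2$. We know of no extension of that theorem to a general EOS, and of no entropy estimate for this solver.

For non-relativistic gas dynamics both subjects are well developed. Positivity of HLLC goes back to Batten et al.\ \cite{Batten}. Entropy stability with explicit speeds was obtained by Bouchut \cite{Bouchut} through Suliciu relaxation; see also Gallice \cite{Gallice}. For Lagrangian schemes see \cite{DM,MABO,CS,VSM}, and for subface-based solvers see \cite{GCLM}.

Our aim is to answer both questions for RHD. The main results are the following.
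\begin{enumerate}
\item The threshold for the PCP property of an outer wave is obtained by replacing $c_s$ with $p/\sqrt{\varepsilon^2-\rho^2}$ in the characteristic speed. The theorem of \cite{LDT} holds for an EOS satisfying (E4) if and only if $c_s^2(\varepsilon^2-\rho^2)>p^2$ and $c_s^2\varepsilon\ge p$ at every state (Theorem \ref{thm:pcp}).
\item There is an exact criterion for $S(\U^{*,\pm})\ge S(\U^\pm)$ (Theorem \ref{thm:ent}), and explicit speeds satisfy it for all data and every EOS with (E1)--(E3) (Theorem \ref{thm:main}).
\item The resulting first-order Lagrangian schemes keep cell volumes positive, are PCP, and do not decrease $S$ in any cell, in every dimension (Theorems \ref{thm:1d} and \ref{thm:md}).
\end{enumerate}
The proofs rest on one algebraic identity, \eqref{id} below. It shows that in the variables $h^2$ and $h/\rho$ of the Taub adiabat \cite{Taub,Thorne}, the relativistic solver has the structure of the classical Suliciu solver. The idea of choosing the outer speeds from an a priori bound on the middle state is taken from \cite{Bouchut}.

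Section \ref{sec:1d} treats the solver and the one-dimensional schemes, and Section \ref{sec:md} the multidimensional schemes. Section \ref{sec:ex} gives examples, including those that show sharpness. Section \ref{sec:end} concludes. Three lemmas are proved in the appendices.

\section{One-dimensional Lagrangian schemes}\label{sec:1d}

We fix a unit vector $\n$ and retain the tangential components $\bm u_\tau,\m_\tau$, so that the results on the solver hold for every $d$. Write
\[
x\oplus y=\frac{x+y}{1+xy},\qquad x\ominus y=\frac{x-y}{1-xy}.
\]
For a state $\U\in\G$ and a number $c\in(0,1]$, put
\begin{equation}\label{hat}
\beta=\frac{|\bm u_\tau|^2}{1-u_n^2}\in[0,1),\qquad
\hat E=\frac{\varepsilon+\beta p}{1-\beta},\qquad
\hat c=c\sqrt{\frac{1-\beta}{1-c^2\beta}},
\end{equation}
and $s_{\min}(\U;c)=u_n\ominus\hat c$, $s_{\max}(\U;c)=u_n\oplus\hat c$. For $c=c_s$ these are the extreme eigenvalues of $\partial\F_{\n}/\partial\U$. We also use
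\[
V=\frac h\rho,\qquad a=\frac{\rho c_s}{\sqrt{1-c_s^2}},\qquad c_0=\frac{p}{\sqrt{\varepsilon^2-\rho^2}};
\]
Lemma \ref{lem:isen} will show that $c_0$ is well defined and less than $1$. Along an isentrope,
\begin{equation}\label{thermo}
\partial_p(h^2)=2V,\qquad \partial_pV=\frac1{\rho^2}\Big(1-\frac1{c_s^2}\Big)=-\frac1{a^2}.
\end{equation}
Thus causality means that $h^2$ is concave in $p$.

The first lemma is a version, for our class of EOS, of results in \cite{WT15,WT17,Wu21,CWX}. It is proved in Appendix \ref{appA}.

\begin{lemma}\label{lem:set}
Each $\U\in\G$ determines $(p,S,\bm u)$ uniquely. For $\sigma\in I$, the set $\Omega_\sigma=\{\U\in\G: S(\U)\ge\sigma\}$ equals
\begin{equation}\label{omega}
\Big\{\U:\ D>0,\ \ E+q\ge\sqrt{D^2h(q,\sigma)^2+|\m|^2}\ \text{ for all }q>0\Big\}.
\end{equation}
The sets $\Omega_\sigma$ and $\G$ are convex. Under {\rm(E4)}, $\G=\{D>0,\ E>\sqrt{D^2+|\m|^2}\}$.
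\end{lemma}

Let $\U^\pm\in\G$, $-1\le s^-<u_n^-$ and $u_n^+<s^+\le1$. The HLLC solver \cite{MB} determines a contact speed $s^*$, a pressure $p^*$ and two states $\U^{*,\pm}$ from
\begin{equation}\label{hllc}
(s^*-s^\pm)\U^{*,\pm}+p^*(0,\n,s^*)=\F_{\n}(\U^\pm)-s^\pm\U^\pm,\qquad
m_n^{*,\pm}=(E^{*,\pm}+p^*)s^* .
\end{equation}
We call it \emph{well defined} if \eqref{hllc} has a unique solution with $s^-<s^*<s^+$. The Lagrangian flux is $p^*(0,\n,s^*)$, and $p^*$ is allowed to be negative. Davis's speeds, used in \cite{MB,LDT}, are
\begin{equation}\label{davis}
s^-=\min_\pm s_{\min}(\U^\pm;c_s^\pm),\qquad s^+=\max_\pm s_{\max}(\U^\pm;c_s^\pm).
\end{equation}

The right wave is a left wave for the normal $-\n$. It therefore suffices to study the \emph{half problem}: given $\U\in\G$, $-1\le s<u_n$ and $s<v<1$, find $\U^*$ and $p^*$ with
\begin{equation}\label{half}
(v-s)\U^*+p^*(0,\n,v)=\F_{\n}(\U)-s\U,\qquad m_n^*=(E^*+p^*)v .
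\end{equation}
Introduce
\[
\lambda=u_n\ominus s,\qquad \lambda_*=v\ominus s,\qquad \delta=u_n\ominus v,\qquad
\kappa=\frac{1-s^2}{D^2(u_n-s)^2}\ge0,
\]
a parabola $\Pi$, and its tangent $L$ at $p^*$:
\begin{equation}\label{PiL}
\Pi(q)=h^2+2V(q-p)-\kappa(q-p)^2,\qquad L(q)=\Pi(q)+\kappa(q-p^*)^2 .
\end{equation}
Thermodynamic quantities without an argument refer to $\U$.

\begin{lemma}\label{lem:id}
The half problem has a unique solution. It has $D^*>0$ and
\begin{gather}
p^*=P(v):=p+\frac{(E+p)(u_n-s)(u_n-v)}{1-sv}=\frac{p+\hat E\lambda\delta}{1-\lambda\delta},\label{P}\\
\kappa\rho^2=(1-\beta)\frac{1-\lambda^2}{\lambda^2},\quad
V-\kappa(p^*-p)=\frac{\lambda_*}{\lambda}V,\quad
D^*\sqrt{1-v^2}=\frac{\rho\lambda}{\lambda_*(1-\lambda\delta)}\sqrt{\frac{1-\delta^2}{1-\beta}} .\label{inv}
\end{gather}
For every real $q$,
\begin{equation}\label{id}
\frac{(E^*+q)^2-|\m^*|^2}{(D^*)^2}=L(q)+\frac{(q-p^*)^2}{(D^*)^2}.
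\end{equation}
Moreover $\limsup_{v\to1}\Pi(P(v))\le0$.
\end{lemma}

The proof is in Appendix \ref{appB}. Let $P^\pm$ be the first expression in \eqref{P} evaluated with $(\U^\pm,s^\pm)$. On $(-1,1)$, $P^-$ is strictly decreasing and $P^+$ is strictly increasing. So the equation $P^-(s^*)=P^+(s^*)$, which is the quadratic of \cite{MB}, has at most one root there.

Call $c\in(0,1]$ a \emph{comparison speed} of $\U$ if, along the isentrope through $\U$,
\begin{equation}\label{comp}
(1-c^2)\,a(q,S)^2\le\rho^2c^2\max\Big\{1,\frac{\rho(q,S)^4}{\rho^4}\Big\}\qquad\text{for all }q>0 .
\end{equation}
Any upper bound $c\le1$ for $c_s$ on the isentrope is a comparison speed; in particular $c=1$ always is. The local sound speed $c=c_s$ is a comparison speed whenever
\begin{equation}\label{nu}
0\le\nu:=\Big(\frac{\partial\ln a}{\partial\ln\rho}\Big)_S\le2
\end{equation}
along the isentrope. This holds for the usual equations of state (Example \ref{ex:eos}).

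\begin{lemma}\label{lem:isen}
Let $c$ be a comparison speed of $\U$.
\begin{itemize}
\item[\rm(i)] $\varepsilon>p$ and $c^2(\varepsilon^2-\rho^2)>p^2$. In particular $c_0<c\le1$.
\item[\rm(ii)] In the half problem, $h(q,S)^2\le L(q)$ for all $q>0$ provided that
\begin{equation}\label{sub}
\min(\lambda,\lambda_*)^2\ge c^2(1-\beta+\beta\lambda^2).
\end{equation}
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{appC}. For $\beta=0$, condition \eqref{sub} says that the wave moves at speed at least $c$ relative to both the incoming gas and the contact.

We can now settle the PCP question.

\begin{theorem}\label{thm:pcp}
Assume {\rm(E4)}.
\begin{itemize}
\item[\rm(i)] In the half problem, $\U^*\in\G$ for every $v\in(s,1)$ if and only if $s<s_{\min}(\U;c_0)$.
\item[\rm(ii)] For each of $\U^\pm$ choose $c=c^\pm\in(0,1)$ such that
\begin{equation}\label{two}
c^2(\varepsilon^2-\rho^2)>p^2,\qquad c^2\varepsilon\ge p ;
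\end{equation}
this is always possible. If $s^-\le\min_\pm s_{\min}(\U^\pm;c^\pm)$ and $s^+\ge\max_\pm s_{\max}(\U^\pm;c^\pm)$, then the solver is well defined and $\U^{*,\pm}\in\G$.
\item[\rm(iii)] With Davis's speeds \eqref{davis}, the conclusion of {\rm(ii)} holds for all $\U^\pm\in\G$ if and only if $c=c_s$ satisfies \eqref{two} at every thermodynamic state.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We have $\Pi(0)=(\varepsilon^2-p^2)/\rho^2-\kappa p^2$. By \eqref{inv},
\[
\Pi(0)>1\iff c_0^2(1+\kappa\rho^2)<1\iff\lambda>\hat c_0\iff s<s_{\min}(\U;c_0).
\]
Suppose $\Pi(0)>1$. Since $L\ge\Pi$, identity \eqref{id} at $q=0$ gives $(E^*)^2>(D^*)^2+|\m^*|^2$. Now $E^*$ is continuous in $v$, never vanishes, and equals $E>0$ at $v=u_n$. Hence $E^*>0$ and $\U^*\in\G$.

Suppose $\Pi(0)\le1$. There is $v\in(u_n,1)$ with
\begin{equation}\label{bad}
p^*\ge0,\qquad \Pi(p^*)\le1 .
\end{equation}
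Indeed, take the zero of $P$ in $(u_n,1)$ if there is one. Otherwise $P>0$ on that interval, and any $v$ close to $1$ works by the last assertion of Lemma \ref{lem:id}. At $q=p^*$, identity \eqref{id} now gives $(E^*+p^*)^2\le(D^*)^2+|\m^*|^2$. As $p^*\ge0$, this excludes $\U^*\in\G$.

(ii) Any $c$ close to $1$ satisfies \eqref{two}, by Lemma \ref{lem:isen}(i). Let $z=\max_\pm s_{\max}(\U^\pm;c^\pm)<1$. For the left wave and $v=z$ we have $\lambda\ge\hat c$ and $\delta\le-\hat c$. Also
\[
\hat E\hat c^2=\frac{c^2(\varepsilon+\beta p)}{1-c^2\beta}\ge c^2\varepsilon\ge p .
\]
So $P^-(z)\le0<p^+<P^+(z)$. By symmetry, $P^->P^+$ at $\min_\pm s_{\min}(\U^\pm;c^\pm)$. The root $s^*$ lies strictly between these two points, hence in $(s^-,s^+)$. Since $c^\pm>c_0^\pm$, part (i) applies to both waves.

(iii) Sufficiency follows from (ii). Suppose that $c_s\le c_0$ at some state. Apply the proof of (i) with $\beta=0$ and $\lambda=c_s$ to get $\delta<0$ for which \eqref{bad} holds. By \eqref{P} and \eqref{inv}, condition \eqref{bad} depends only on the thermodynamic state and on $\beta,\lambda,\delta$. Let $\U^\pm$ both have this thermodynamic state, with velocities $\mp\delta\n$. Then \eqref{davis} gives $s^*=0$, and the left wave has these values of $\lambda$ and $\delta$. Hence $\U^{*,-}\notin\G$.

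Suppose instead that $c_s^2\varepsilon<p$ at some state, and let $\U^-$ be this state at rest. Along an isentrope $d\ln h=c_s^2\,d\ln\rho$, and $h\to1$ as $\rho\to0$. So there is a sequence of states $\U^+$ at rest with $p^+$, $\rho^+h^+$ and $c_s^+$ all tending to $0$. Eventually $s^\pm=\pm c_s$, where $c_s$ is the sound speed of $\U^-$. Then
\[
P^-(s^+)=\frac{p-c_s^2\varepsilon}{1+c_s^2}>0,\qquad P^+(s^+)\to0 .
\]
Thus $P^->P^+$ on $(-1,s^+]$ far enough along the sequence, and the solver is not well defined.
\end{proof}

We turn to the entropy. From here on, (E4) is needed only where Theorem \ref{thm:pcp} is used.

\begin{theorem}\label{thm:ent}
In the half problem, $\U^*\in\G$ and $S(\U^*)\ge S(\U)$ if and only if
\begin{equation}\label{crit}
h(q,S)^2\le L(q)+(q-p^*)^2/(D^*)^2\qquad\text{for all }q>0 .
\end{equation}
This conclusion holds for all Lorentz boosts of the data $(\U,s,v)$ along $\n$ if and only if
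\begin{equation}\label{crit2}
h(q,S)^2\le L(q)\qquad\text{for all }q>0 .
\end{equation}
In particular it holds under \eqref{sub}, and for $s=-1$ it holds for every EOS.
\end{theorem}

\begin{proof}
By \eqref{id}, condition \eqref{crit} is the square of the inequality in \eqref{omega} for $\U^*$ and $\sigma=S$. The squared inequality implies that $E^*+q\ne0$ for all $q>0$, and hence that $E^*+q>0$ for all $q>0$. So the two are equivalent.

A boost along $\n$ preserves the thermodynamic state and $\beta,\lambda,\lambda_*,\delta$. By \eqref{P} and \eqref{inv} it preserves $p^*$, $L$ and $D^*\sqrt{1-v^2}$. Thus $D^*$ can be made arbitrarily large, which proves the second claim. The last claim is Lemma \ref{lem:isen}(ii); for $s=-1$ we have $\lambda=\lambda_*=1$ and take $c=1$.
\end{proof}

Condition \eqref{sub} involves the unknown contact speed. To make it explicit, fix a comparison speed $c$ for each state. For $-1<z\le u_n$ define
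\begin{equation}\label{Sigma}
\Sigma(\U,\n,z)=z\ominus\min\Big\{c,\ \hat c+\frac{c\beta}{1-c\beta}\,(u_n\ominus z)\Big\}\in[-1,z).
\end{equation}
This function is continuous in $(\n,z)$ and nondecreasing in $z$.

\begin{lemma}\label{lem:Sigma}
If $-1\le s\le\Sigma(\U,\n,z)$ and $z\le v<1$, then $\lambda\ge\hat c$ and \eqref{sub} holds.
\end{lemma}

\begin{proof}
Put $\ell=z\ominus s$ and $\delta_z=u_n\ominus z\ge0$. Then $\ell$ is at least the minimum in \eqref{Sigma}, so $\ell\ge\hat c$. Also $\min(\lambda,\lambda_*)\ge\ell$ and $\lambda=\ell\oplus\delta_z\le\ell+\delta_z$.

On $[0,1]$ the function $g(x)=c\sqrt{1-\beta+\beta x^2}$ satisfies $g\le c$, $0\le g'\le c\beta$ and $g(\hat c)=\hat c$. It suffices to show $g(\lambda)\le\ell$. This is clear if $\ell\ge c$. Otherwise $(1-c\beta)(\ell-\hat c)\ge c\beta\delta_z$, and therefore $g(\lambda)\le\hat c+c\beta(\ell+\delta_z-\hat c)\le\ell$.
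\end{proof}

\begin{theorem}\label{thm:main}
Let the EOS satisfy {\rm(E1)--(E3)}, and let $\U^\pm\in\G$ have comparison speeds $c^\pm$. Put
\begin{equation}\label{z}
b^\pm=\frac{\max(p^\pm-p^\mp,0)}{\hat c^\pm(\hat E^\pm+p^\mp)},\qquad
z^-=\min\{u_n^-,\,u_n^+\ominus b^+\},\qquad z^+=\max\{u_n^+,\,u_n^-\oplus b^-\}.
\end{equation}
Take the speeds
\begin{equation}\label{speeds}
s^-=\Sigma(\U^-,\n,z^-),\qquad s^+=-\Sigma(\U^+,-\n,-z^+),
\end{equation}
or any smaller $s^-$ and larger $s^+$ in $[-1,1]$. Then the HLLC solver is well defined, $z^-\le s^*\le z^+$, and
\[
\U^{*,\pm}\in\G,\qquad S(\U^{*,\pm})\ge S(\U^\pm).
\]
\end{theorem}

\begin{proof}
By \eqref{hat} and Lemma \ref{lem:isen}(i), $\hat c\hat E\ge c\varepsilon>p$ for each state. So $0\le b^\pm<1$ and $z^\pm\in(-1,1)$.

For the left wave, $\lambda\ge\hat c^-$ by Lemma \ref{lem:Sigma}, and $v=u_n^-\oplus b^-$ corresponds to $\delta=-b^-$. Both $P^-$ and $x\mapsto(p^--\hat E^-x)/(1+x)$ are decreasing, so \eqref{P} gives
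\[
P^-(z^+)\le\frac{p^--\hat E^-\hat c^-b^-}{1+\hat c^-b^-}=\min(p^-,p^+)\le p^+=P^+(u_n^+)\le P^+(z^+).
\]
Symmetrically, $P^-(z^-)\ge P^+(z^-)$. Hence $s^*$ exists and lies in $[z^-,z^+]\subset(s^-,s^+)$. Lemma \ref{lem:Sigma} and Theorem \ref{thm:ent} now apply to both waves.
\end{proof}

Without tangential velocities, \eqref{speeds} is simply $s^-=z^-\ominus c^-$, $s^+=z^+\oplus c^+$. At an isolated contact the solver is exact and $z^\pm=u_n$. If moreover $c=c_s$, then \eqref{speeds} gives the characteristic speeds $s_{\min}(\U^-;c_s^-)$ and $s_{\max}(\U^+;c_s^+)$.

\begin{remark}
Let $\eta=-Df(S)$ with $f$ nondecreasing; its entropy flux is $u_n\eta$. Since $D^*(v-s)=D(u_n-s)$, Theorem \ref{thm:main} gives
\[
(s^*-s^-)\eta(\U^{*,-})+(s^+-s^*)\eta(\U^{*,+})\le(u_n^--s^-)\eta(\U^-)+(s^+-u_n^+)\eta(\U^+).
\]
This is the entropy consistency condition of Harten, Lax and van Leer \cite{HLL}. So the speeds \eqref{speeds} also make the \emph{Eulerian} HLLC solver entropy consistent, for all convex $\eta$ of this form simultaneously.
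\end{remark}

\subsection{First-order accurate scheme}

Let $\Ub_i^n$ be the average over a cell of width $\Delta x_i^n$. Solve \eqref{hllc} at each node with the two adjacent averages, and write $\widehat{\F}=p^*(0,\n,s^*)$. The scheme is
\begin{equation}\label{s1}
\begin{aligned}
\Delta x_i^{n+1}&=\Delta x_i^n+\Delta t\,(s^*_{i+1/2}-s^*_{i-1/2}),\\
\Delta x_i^{n+1}\Ub_i^{n+1}&=\Delta x_i^n\Ub_i^n-\Delta t\,(\widehat{\F}_{i+1/2}-\widehat{\F}_{i-1/2}).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:1d}
Let all $\Ub_i^n\in\G$, let the speeds be as in Theorem \ref{thm:pcp}{\rm(ii)} or Theorem \ref{thm:main}, and suppose that
\begin{equation}\label{cfl}
\Delta t\,(s^+_{i-1/2}-s^-_{i+1/2})\le\Delta x_i^n\qquad\text{for all }i .
\end{equation}
Then $\Delta x_i^{n+1}>0$ and $\Ub_i^{n+1}\in\G$. With the speeds of Theorem \ref{thm:main}, also $S(\Ub_i^{n+1})\ge S(\Ub_i^n)$.
\end{theorem}

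\begin{proof}
Substituting \eqref{hllc} into \eqref{s1} gives
\begin{align*}
\Delta x_i^{n+1}\Ub_i^{n+1}={}&\big[\Delta x_i^n-\Delta t(s^+_{i-1/2}-s^-_{i+1/2})\big]\Ub_i^n\\
&+\Delta t(s^+_{i-1/2}-s^*_{i-1/2})\U^{*,+}_{i-1/2}+\Delta t(s^*_{i+1/2}-s^-_{i+1/2})\U^{*,-}_{i+1/2}.
\end{align*}
The first coefficient is nonnegative, the other two are positive, and their sum is $\Delta x_i^{n+1}$. All three states lie in the convex set $\G$. With the speeds of Theorem \ref{thm:main} they lie in the convex set $\Omega_{S(\Ub_i^n)}$.
\end{proof}

The mass of each cell is constant. So the last conclusion is the fully discrete entropy inequality
\[
\Delta x_i^{n+1}\eta(\Ub_i^{n+1})\le\Delta x_i^n\eta(\Ub_i^n)
\]
for every $\eta=-Df(S)$ with $f$ nondecreasing. Condition \eqref{cfl} holds for all data if $\Delta t\le\frac12\min_i\Delta x_i^n$. Its constant is optimal (Example \ref{ex:cfl}).

\subsection{High-order accurate scheme}

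We use the cell-average decomposition of Zhang and Shu \cite{ZS}, as adapted to Lagrangian schemes in \cite{CS,LDT}. Suppose that reconstructed end values satisfy
\[
\Ub_i^n=\omega\U^+_{i-1/2}+\omega\U^-_{i+1/2}+(1-2\omega)\U_i^{**},\qquad 0<\omega\le\tfrac12,
\]
and use them as the Riemann data in \eqref{s1}, with the speeds of Theorem \ref{thm:main}. Let $s_i^\pm$ be those speeds for the pair $(\U^+_{i-1/2},\U^-_{i+1/2})$.

\begin{theorem}\label{thm:1dh}
Suppose that, for all $i$, the states $\U^+_{i-1/2},\U^-_{i+1/2},\U_i^{**}$ lie in $\Omega_{\sigma_i}$ and
\[
\Delta t\max\{s^+_{i-1/2}-s_i^-,\ s_i^+-s^-_{i+1/2}\}\le\omega\Delta x_i^n .
\]
Then $\Delta x_i^{n+1}>0$ and $\Ub_i^{n+1}\in\Omega_{\sigma_i}$.
\end{theorem}

\begin{proof}
In \eqref{s1}, add and subtract $\Delta t$ times the contact speed and the flux of the interior pair. The new width and content of the cell become sums of three parts. Two are first-order updates of cells of width $\omega\Delta x_i^n$ holding $\U^+_{i-1/2}$ and $\U^-_{i+1/2}$. The third is an unchanged cell of width $(1-2\omega)\Delta x_i^n$ holding $\U_i^{**}$. Apply Theorem \ref{thm:1d} and convexity.
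\end{proof}

For any $\sigma_i\le S(\Ub_i^n)$, the hypothesis on the three states can be enforced by scaling them towards $\Ub_i^n$, as in \cite{Wu21,CWX}. The set $\{(\Delta x,\Delta x\,\U):\Delta x>0,\ \U\in\Omega_\sigma\}$ is convex. Hence a common bound $S\ge\sigma$ is also preserved by strong stability preserving Runge--Kutta methods, if the hypotheses hold at each stage.

\section{Multidimensional Lagrangian schemes}\label{sec:md}

In the two-dimensional scheme of \cite{LDT}, the node velocities are averages of edge velocities. The argument there controls the product of the new area and the new cell average, but not the area itself. An entropy estimate requires the change of volume to match the fluxes. We therefore use a nodal solver in the manner of \cite{DM,MABO}, together with time-averaged face vectors as in \cite{LF}.

Let $d\ge2$, and take a conforming periodic mesh of cells $K$ whose boundaries consist of $(d-1)$-simplices $f$. Cell volumes and face areas are positive. We assume that the unit normals $\n_f$ of the faces at each node span $\mathbb R^d$. Thus there is $\vartheta\in(0,1]$ such that, at every node $r$,
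\begin{equation}\label{theta}
\max_{f\ni r}|\bm\xi\cdot\n_f|\ge\vartheta|\bm\xi|\qquad\text{for all }\bm\xi\in\mathbb R^d .
\end{equation}

During a step, node $r$ moves with a constant velocity $\bm w_r$. Let $\bm N_{Kf}$ be the outward area vector of a face at the start of the step, and $\overline{\bm N}_{Kf}$ its time average over the step. To each triple $k=(K,f,r)$ with $r\in f\subset\partial K$ attach
\[
\alpha_k=|\overline{\bm N}_{Kf}|/d,\qquad \n_k=\overline{\bm N}_{Kf}/|\overline{\bm N}_{Kf}|,\qquad v_k=\bm w_r\cdot\n_k .
\]
We write $k\in K$ and $k\in r$ for the triples that belong to a cell or to a node. The velocity is affine on each face, so its mean is the mean of the vertex velocities. The signed geometric volume $|K|$ therefore satisfies exactly
\begin{equation}\label{gcl}
\sum_{k\in K}\alpha_k\n_k=0,\qquad |K|^{n+1}=|K|^n+\Delta t\sum_{k\in K}\alpha_kv_k .
\end{equation}

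Given states $\U_k\in\G$ and $|v_k|<1$, put
\[
s_k=\Sigma\big(\U_k,\n_k,\min\{\bm u_k\cdot\n_k,\,v_k\}\big).
\]
Let $(\U_k^*,p_k^*)$ solve the half problem for $(\U_k,\n_k,s_k,v_k)$. Lemma \ref{lem:Sigma} and Theorem \ref{thm:ent} give $\U_k^*\in\Omega_{S(\U_k)}$. The scheme is
\begin{align}
\sum_{k\in r}\alpha_kp_k^*\n_k&=0\qquad\text{at every node }r,\label{node}\\
|K|^{n+1}\Ub_K^{n+1}&=|K|^n\Ub_K^n-\Delta t\sum_{k\in K}\alpha_kp_k^*(0,\n_k,v_k).\label{s2}
\end{align}
By \eqref{node} and its scalar product with $\bm w_r$, the scheme conserves momentum and energy. It also conserves the mass of each cell.

\begin{lemma}\label{lem:node}
Fix a node and the states $\U_k$. Let $\alpha_k>0$, and let the $\n_k$ span $\mathbb R^d$ and occur in opposite pairs. Then \eqref{node} has exactly one solution in $Q=\{\bm w:|\bm w\cdot\n_k|<1\text{ for all }k\in r\}$. It depends continuously on $(\alpha_k,\n_k)$.
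\end{lemma}

\begin{proof}
Regard $p_k^*$ as a continuous function of $v=v_k\in(-1,1)$, and omit the index $k$ from the data. In \eqref{P} we have $\partial_vP<0$, and for $v\le u_n$
\[
\partial_sP=-\frac{(E+p)(u_n-v)(1-u_nv)}{(1-sv)^2}\le0 .
\]
The speed $s_k$ is nondecreasing for $v\le u_n$ and constant for $v\ge u_n$. So $p_k^*$ is strictly decreasing. For $v\le u_n$, the inequality $s_k<v$ also gives
\[
p_k^*(v)\ge p+(E+p)(u_n-v)^2/(1-v^2),
\]
which is not integrable at $v=-1$.

It follows that
\[
\Psi(\bm w)=-\sum_{k\in r}\alpha_k\int_0^{\bm w\cdot\n_k}p_k^*(v)\,dv
\]
is $C^1$ and strictly convex on the bounded open convex set $Q$. Each term is bounded below, by convexity. As $\bm w\to\partial Q$, some $\bm w\cdot\n_k$ approaches $-1$, because the normals are paired. Hence $\Psi\to\infty$. So $\Psi$ has a unique critical point, its minimizer, and $\nabla\Psi=0$ is \eqref{node}.

On the boundary of a small ball around the minimizer, $\Psi$ strictly exceeds its value at the centre. This persists under small changes of $(\alpha_k,\n_k)$. By convexity the perturbed minimizer stays in the ball, which proves continuity.
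\end{proof}

Since $(\alpha_k,\n_k)$ depend on the node velocities, the equations \eqref{node} are coupled. Consider the following condition on $\Delta t$:
\begin{equation}\label{geo}
|\overline{\bm N}_{Kf}-\bm N_{Kf}|\le\tfrac14\vartheta|\bm N_{Kf}|\quad\text{for all }K,f,\quad\text{whenever all }|\bm w_r|\le2/\vartheta .
\end{equation}
It involves only the mesh and holds for all small $\Delta t$. For $d=2$ it holds if $\Delta t\le\frac18\vartheta^2\min_f|f|$, because then $|\overline{\bm N}_{Kf}-\bm N_{Kf}|=\frac12\Delta t|\bm w_r-\bm w_{r'}|$ for an edge with ends $r,r'$.

\begin{lemma}\label{lem:fix}
Under \eqref{geo}, for arbitrary $\U_k\in\G$ the system \eqref{node} has a solution with $|v_k|<1$ and $\alpha_k\le5|f|/(4d)$ for all $k=(K,f,r)$.
\end{lemma}

\begin{proof}
Take trial velocities with $|\bm w_r|\le2/\vartheta$, and compute $\alpha_k,\n_k$ from them. By \eqref{geo}, $0<\alpha_k\le5|f|/(4d)$, and each unit normal changes by at most $\vartheta/2$. So \eqref{theta} holds for the $\n_k$ with constant $\vartheta/2$, and each set $Q$ lies in the ball of radius $2/\vartheta$. The two cells sharing a face give opposite normals. Lemma \ref{lem:node} thus defines a continuous map of a product of closed balls into itself. Brouwer's theorem gives a fixed point.
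\end{proof}

\subsection{First-order accurate scheme}

Take $\U_k=\Ub_K^n$ for $k\in K$.

\begin{theorem}\label{thm:md}
Let the EOS satisfy {\rm(E1)--(E3)}, and let all $\Ub_K^n\in\G$. Every solution of \eqref{node}--\eqref{s2} with
\begin{equation}\label{cfl2}
-\Delta t\sum_{k\in K}\alpha_ks_k\le|K|^n\qquad\text{for all }K
\end{equation}
satisfies
\[
|K|^{n+1}>0,\qquad \Ub_K^{n+1}\in\G,\qquad S(\Ub_K^{n+1})\ge S(\Ub_K^n).
\]
If \eqref{geo} holds and $\Delta t\le\frac45\min_K|K|^n/|\partial K|^n$, then such a solution exists for all admissible data.
\end{theorem}

\begin{proof}
By \eqref{half},
\begin{equation}\label{flux}
p_k^*(0,\n_k,v_k)=\F_{\n_k}(\U_k)-s_k\U_k-(v_k-s_k)\U_k^* .
\end{equation}
Since $\F_{\n}$ is linear in $\n$, \eqref{gcl} gives $\sum_{k\in K}\alpha_k\F_{\n_k}(\Ub_K^n)=0$. Therefore
\[
|K|^{n+1}\Ub_K^{n+1}=\Big(|K|^n+\Delta t\sum_{k\in K}\alpha_ks_k\Big)\Ub_K^n+\Delta t\sum_{k\in K}\alpha_k(v_k-s_k)\U_k^* .
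\]
The first coefficient is nonnegative, the others are positive, and by \eqref{gcl} they add up to $|K|^{n+1}$. All the states lie in the convex set $\Omega_{S(\Ub_K^n)}$. This proves the first claim. For the second, use Lemma \ref{lem:fix} together with $-s_k\le1$ and $\sum_{k\in K}\alpha_k\le\frac54|\partial K|^n$.
\end{proof}

One may instead freeze the face vectors at the start of the step and define the new volume by \eqref{gcl}. The nodes then decouple, and the first claim holds with the same proof. In that variant the volume differs from the geometric one by $O(\Delta t^2)$ per step.

\subsection{High-order accurate scheme}

Now let the $\U_k$ be reconstructed values such that
\[
\Ub_K^n=\sum_{k\in K}\omega_k\U_k+\omega_K\U_K^{**},\qquad \omega_k>0,\quad\omega_K\ge0,\quad\sum_{k\in K}\omega_k+\omega_K=1 .
\]

\begin{theorem}\label{thm:mdh}
Suppose that $\U_K^{**}$ and all $\U_k$, $k\in K$, lie in $\Omega_{\sigma_K}$ for every $K$. Every solution of \eqref{node}--\eqref{s2} with $\Delta t\,\alpha_k(1-s_k)\le\omega_k|K|^n$ for all $k$ satisfies $|K|^{n+1}>0$ and $\Ub_K^{n+1}\in\Omega_{\sigma_K}$. Such a solution exists if \eqref{geo} holds and $\Delta t\le2d\,\omega_k|K|^n/(5|f|)$ for all $k=(K,f,r)$.
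\end{theorem}

\begin{proof}
All sums are over $k\in K$. Put $A=\sum\alpha_k$ and $\bm Z=A^{-1}\sum\alpha_k(\U_k-\F_{\n_k}(\U_k))$. By \eqref{flux},
\begin{align*}
|K|^{n+1}\Ub_K^{n+1}={}&\sum\big[\omega_k|K|^n-\Delta t\,\alpha_k(1-s_k)\big]\U_k+\omega_K|K|^n\U_K^{**}\\
&+\Delta t\sum\alpha_k(v_k-s_k)\U_k^*+\Delta t\,A\bm Z .
\end{align*}
The coefficients are nonnegative, the last is positive, and their sum is $|K|^{n+1}$. It remains to show that $\bm Z\in\Omega_{\sigma_K}$. This is a Lax--Friedrichs splitting property of the type used in \cite{Wu21}, and we derive it from Theorem \ref{thm:ent}.

The first component of $\bm Z$ is positive. For $q>0$ and $|\bm\zeta|<1$ define the linear form
\[
\Lambda(\U)=E-\bm\zeta\cdot\m-\sqrt{1-|\bm\zeta|^2}\,h(q,\sigma_K)D .
\]
By \eqref{omega}, a vector with $D>0$ lies in $\Omega_{\sigma_K}$ exactly when $\Lambda\ge-q$ for all $q$ and $\bm\zeta$. Solve the half problem for $\U_k$ with normal $-\n_k$, $s=-1$ and $v=-\bm\zeta\cdot\n_k$. This gives
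\[
\U_k-\F_{\n_k}(\U_k)=(1+v)\widetilde{\U}+\tilde p\,(0,-\n_k,v),\qquad \widetilde{\U}\in\Omega_{\sigma_K}.
\]
The form $\Lambda$ vanishes on $(0,-\n_k,v)$, so $\Lambda(\U_k-\F_{\n_k}(\U_k))\ge-q(1-\bm\zeta\cdot\n_k)$. Summing and using $\sum\alpha_k\n_k=0$ gives $\Lambda(\bm Z)\ge-q$. Existence follows from Lemma \ref{lem:fix} and $1-s_k\le2$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Standard equations of state]\label{ex:eos}
Let $h=h(\theta)$ be smooth, with $\theta=p/\rho$, $h(0)=1$ and $h'\ge2$. Then $S=-\ln p+\int_1^\theta h'(\xi)\,d\xi/\xi$, and (E1)--(E4) hold as soon as $c_s<1$. Along an isentrope $d\ln\rho=(h'-1)\,d\ln\theta$, whence
\[
c_s^2=\frac{\theta h'}{h(h'-1)},\qquad
\nu=1+\frac{1-c_s^2(h'-1)-\theta h''/(h'(h'-1))}{2(1-c_s^2)(h'-1)} .
\]
For the ideal gas with $1<\Gamma\le2$ this gives $\nu=1+\frac{\Gamma-1-c_s^2}{2(1-c_s^2)}\in(1,\frac32]$.

If $h\ge3\theta$ and $0\le\theta h''\le h'(h'-1)$, then $c_s^2\le\frac23$ and
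\[
0\le1-\frac{c_s^2}{2(1-c_s^2)}\le\nu\le\frac32 .
\]
This covers the equations of state known as TM, IP and RC (see \cite{WT17,CWX}),
\[
h=\tfrac52\theta+\sqrt{1+\tfrac94\theta^2},\qquad h=2\theta+\sqrt{1+4\theta^2},\qquad h=4\theta+\frac2{3\theta+2},
\]
for which $h\ge4\theta$, $2\le h'\le4$ and $0\le\theta h''\le2$. So in all four cases Theorem \ref{thm:main} applies with $c=c_s$.

In these cases the first inequality in \eqref{two} holds for $c=c_s$ by Lemma \ref{lem:isen}(i). The second is equivalent to $h\ge\theta h'$, which also holds. Thus Theorem \ref{thm:pcp} recovers the theorem of \cite{LDT} and extends it to TM, IP and RC.
\end{example}

\begin{example}[Davis's speeds need not be PCP]
The EOS $h=1+3\theta+\theta^2$ satisfies the hypotheses of Example \ref{ex:eos}. It also satisfies Taub's inequality, since $(h-\theta)(h-4\theta)=(1+\theta)(1+\theta^3)\ge1$. But $h<\theta h'$ for $\theta>1$. By the proof of Theorem \ref{thm:pcp}(iii), there are two states at rest for which \eqref{davis} gives no contact speed between $s^-$ and $s^+$. The speeds \eqref{speeds} with $c=c_s$ work for all data.
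\end{example}

\begin{example}[Davis's speeds decrease the entropy]
Take an ideal gas and two states at rest with equal $p/\rho$ and $p^->p^+$. Then \eqref{davis} gives $s^\pm=\pm c_s$, $s^*>0$ and $p^*>p^+$. For the right wave, $\kappa=1/a(p^+,S^+)^2$. Since $\nu>0$, \eqref{thermo} gives $\partial_q^2(h^2)>-2\kappa$ for $q>p^+$. Hence $h(p^*,S^+)^2>\Pi(p^*)=L(p^*)$, and \eqref{crit} fails at $q=p^*$. So $S(\U^{*,+})<S(\U^+)$, however small the pressure jump.
\end{example}

\begin{example}[The range $0\le\nu\le2$ is optimal]
We show that \eqref{sub} with $c=c_s$ need not imply \eqref{crit2} outside the range \eqref{nu}. Take $\beta=0$.

If $\nu<0$ at a state, a weak expansion with $\lambda=c_s$ satisfies \eqref{sub}. It has $\partial_q^2(h^2)>-2\kappa$ on $(p^*,p)$, so \eqref{crit} fails at $q=p^*$.

For a constant $\nu>2$, define an isentrope $h_1(p)$ by $h_1=(1+\rho^{2\nu-2})^{1/(2\nu-2)}$ and $dp=\rho\,dh_1$, with $p=0$ at $\rho=0$. The EOS $h(p,S)=h_1(e^Sp)$ satisfies (E1)--(E4). On $S=0$ we have $a=\rho^\nu$ and $V=c_s^{-1/(\nu-1)}>1$, so $h(q,0)^2$ has slope greater than $2$ everywhere. Take $\lambda_*=c_s$ and let $\lambda\to1$. By \eqref{inv}, the slope of $L$ tends to $2c_sV=2c_s^{(\nu-2)/(\nu-1)}<2$. So \eqref{crit2} fails for large $q$.
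\end{example}

\begin{example}[The time step]\label{ex:cfl}
Take an ideal gas and three adjacent cells with
\[
(\rho,u,p)=(1,z,t^2),\quad(t,0,t^2),\quad(1,-z,t^2),\qquad 0<z<1,
\]
and let $t\to0$. Use \eqref{davis}, or \eqref{speeds} with $c=c_s$. At the left node of the middle cell, $s^-\to0$ and $s^+\to z$. Uniformly on $[0,z]$, $P^+\to0$ and $P^-(v)\to z(z-v)/(1-z^2)$. Hence $s^*\to z$. The right node is symmetric. So if the right side of \eqref{cfl} is multiplied by any constant greater than $1$, the middle cell can acquire a negative width.

The speeds in \eqref{cfl} depend on the neighbouring cells, and on nonuniform meshes this is necessary. The restriction in \cite[Theorem 2.3]{LDT} compares each $\Delta x_i$ only with the characteristic speeds of cell $i$. Take a gas of unit density at rest, with one cell of width $t$ and sound speed $t$ among cells of unit width and unit pressure. That restriction allows $\Delta t=\frac12$. As $t\to0$, both ends of the small cell move inwards with a speed tending to a positive limit. Its new width, and hence its new density, is then negative.
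\end{example}

\section{Conclusions}\label{sec:end}

Identity \eqref{id} reduces both the admissibility and the entropy stability of the relativistic HLLC solver to comparisons with one straight line. It gives exact criteria for both properties, and it shows when Davis's speeds meet them. The explicit speeds \eqref{speeds} are PCP and entropy stable for every EOS satisfying (E1)--(E3). They lead to Lagrangian schemes with the same properties in any dimension.

The multidimensional scheme is first-order in time and implicit in the geometry; we have proved existence for its coupled nodal system, but not uniqueness. Positive signed volumes do not exclude the tangling of general polytopes, and the admissible time step shrinks if the mesh degenerates. We have not analysed the accuracy of the limited reconstructions, and we report no computations.

\appendix

\section{Proof of Lemma \ref{lem:set}}\label{appA}

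Fix $D>0$, $\m$ and $S$, and put $\phi(q)=\sqrt{D^2h(q,S)^2+|\m|^2}-q$. By \eqref{thermo}, $\phi$ is strictly concave. Moreover
\[
\phi'(q)=\frac{D}{\rho(q,S)\gamma_q}-1,\qquad \gamma_q=\sqrt{1+\frac{|\m|^2}{D^2h(q,S)^2}} .
\]
Since $\gamma_q$ is bounded, (E2) shows that $\phi'$ is positive for small $q$ and negative for large $q$. So $\phi$ has a unique maximum point, which depends continuously on $S$. Denote the maximum value by $\mathcal E(D,\m,S)$. The relations \eqref{cons} hold exactly when $p$ is this point, $E=\mathcal E(D,\m,S)$ and $\bm u=\m/(E+p)$.

The function $\mathcal E$ is continuous and strictly increasing in $S$, and tends to $\infty$ as $S\to\sup I$ by (E3). This proves uniqueness. It also shows that $\Omega_\sigma=\{D>0,\ E\ge\mathcal E(D,\m,\sigma)\}$, which is \eqref{omega}. Each inequality in \eqref{omega} defines a convex set, so $\Omega_\sigma$ is convex. So is the nested union $\G=\bigcup_\sigma\Omega_\sigma$.

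Finally, $\mathcal E>\phi(0+)=\sqrt{D^2+|\m|^2}$. Under (E4), $t:=h(1,S)-1\to0$ as $S\to\inf I$. As $h$ is increasing and concave in $q$, we have $h(q,S)\le1+t(1+q)$. Thus $\mathcal E\le\sqrt{D^2+|\m|^2}+Dt$ once $Dt\le1$. So the range of $\mathcal E(D,\m,\cdot)$ is $(\sqrt{D^2+|\m|^2},\infty)$. \qed

\section{Proof of Lemma \ref{lem:id}}\label{appB}

The mass and tangential components of \eqref{half} give
\[
D^*(v-s)=D(u_n-s)=:J>0,\qquad \m_\tau^*/D^*=\m_\tau/D .
\]
Put $\mu=(E+p)/D=h\gamma$, $\mu^*=(E^*+p^*)/D^*$ and $j=(p^*-p)/J$. The remaining equations in \eqref{half} become
\begin{equation}\label{mu}
\mu^*=\mu-sj,\qquad \mu^*v=\mu u_n-j .
\end{equation}
Their unique solution is
\[
j=\frac{\mu(u_n-v)}{1-sv},\qquad \mu^*=\mu\,\frac{1-su_n}{1-sv}.
\]
This gives the first form of \eqref{P}. Since $V=\mu/D$ and $\kappa=(1-s^2)/J^2$, it also gives
\begin{equation}\label{Vstar}
\frac{\lambda_*}{\lambda}V=\frac{\mu^*}{D^*}=\frac{\mu^*(v-s)}J=V-\kappa(p^*-p)=\tfrac12\Pi'(p^*).
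\end{equation}
The second form of \eqref{P} and the rest of \eqref{inv} follow from the elementary identities
\begin{gather*}
\gamma^{-2}=(1-u_n^2)(1-\beta),\qquad \hat E+p=(E+p)(1-u_n^2),\\
(1-su_n)^2(1-\lambda^2)=(1-s^2)(1-u_n^2),\qquad (1-u_nv)^2(1-\delta^2)=(1-u_n^2)(1-v^2),\\
(1-su_n)(1-u_nv)(1-\lambda\delta)=(1-u_n^2)(1-sv).
\end{gather*}

Next, $h^2=\mu^2(1-u_n^2)-|\m_\tau|^2/D^2$. Squaring and subtracting the equations \eqref{mu}, we get
\begin{align*}
\frac{(E^*+p^*)^2-|\m^*|^2}{(D^*)^2}&=(\mu^*)^2(1-v^2)-\frac{|\m_\tau|^2}{D^2}\\
&=h^2+2\mu(u_n-s)j-(1-s^2)j^2=\Pi(p^*).
\end{align*}
Since $\mu^*$ stays bounded as $v\to1$, this proves the last assertion. Finally, write $E^*+q=(E^*+p^*)+(q-p^*)$ and use \eqref{Vstar}. The left side of \eqref{id} becomes
\[
\Pi(p^*)+\Pi'(p^*)(q-p^*)+(q-p^*)^2/(D^*)^2,
\]
which is the right side. \qed

\section{Proof of Lemma \ref{lem:isen}}\label{appC}

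Functions of $q$ are evaluated on the isentrope through $\U$. For $q\le p$, \eqref{comp} gives $(1-c^2)a(q)^2\le\rho^2c^2$. So if $\kappa\ge0$ satisfies $c^2(1+\kappa\rho^2)\le1$, then by \eqref{thermo}
\begin{equation}\label{convex}
\Pi-h(\cdot)^2\ \text{ is convex on }(0,p]\text{ and vanishes at $p$ together with its derivative.}
\end{equation}

(i) Use \eqref{convex} with $\kappa=(1-c^2)/(\rho^2c^2)$. The function there is not identically zero, because $V(q)\to\infty$ as $q\to0$. Hence $\Pi(0)>h(0+)^2=1$, that is, $\varepsilon^2-\rho^2>p^2/c^2$. In particular $\varepsilon^2>p^2$, and $\varepsilon+p=\rho h>0$ gives $\varepsilon>p$.

(ii) Put $y=\lambda_*/\lambda$ and $x(q)=V(q)/V$. The function $x$ is strictly decreasing, with $x(p)=1$. By \eqref{inv}, the hypothesis \eqref{sub} reads
\begin{equation}\label{sub2}
\min(1,y)^2\ge c^2(1+\kappa\rho^2).
\end{equation}
Also $L(q)=h^2+2yV(q-p)+\kappa(p^*-p)^2$. So we must prove that
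\begin{equation}\label{goal}
R(q):=2V\int_p^q\big(x(q')-y\big)\,dq'\le\kappa(p^*-p)^2\qquad\text{for all }q>0 .
\end{equation}

Suppose $y\ge1$. For $q\ge p$ we have $R(q)\le0$. For $q<p$, \eqref{convex} gives $h(q)^2\le\Pi(q)\le L(q)$, which is \eqref{goal}.

Suppose $y<1$. Then $\kappa>0$ by \eqref{inv}, and so $c<y$ by \eqref{sub2}. For $q\le p$ we have $R(q)\le0$. For $q\ge p$, use $x$ as the variable, with $dq=-Va(q)^2\,dx$, and put $Y=h^2/h(q)^2$. From \eqref{thermo}, $h(q)=xV\rho(q)$ and \eqref{comp},
\[
\frac{dY}{dx}=\frac{2\rho^2a(q)^2}{x^3\rho(q)^4}\le\frac{2c^2}{(1-c^2)x^3}.
\]
Integrating from $x$ to $1$ gives $x^2Y\ge(x^2-c^2)/(1-c^2)$. Now $\rho(q)^2/\rho^2=1/(x^2Y)$. A second use of \eqref{comp} therefore yields
\[
a(q)^2\le\frac{\rho^2c^2(1-c^2)}{(x^2-c^2)^2}\qquad\text{whenever }c<x(q)\le1 .
\]
Only the range $x>y$ contributes positively to $R$. Hence
\[
R(q)\le V^2\rho^2c^2(1-c^2)\int_y^1\frac{2(x-y)}{(x^2-c^2)^2}\,dx .
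\]
On $[y,1]$, the function $(x-y)/x$ increases and $(x^2-c^2)^{-2}$ decreases. Chebyshev's integral inequality for the measure $2x\,dx$ gives
\[
\int_y^1\frac{2(x-y)}{(x^2-c^2)^2}\,dx\le\frac1{1-y^2}\int_y^12(x-y)\,dx\int_y^1\frac{2x\,dx}{(x^2-c^2)^2}=\frac{(1-y)^2}{(1-c^2)(y^2-c^2)} .
\]
Using \eqref{sub2} and then \eqref{inv}, we conclude that
\[
R(q)\le\frac{\rho^2c^2}{y^2-c^2}V^2(1-y)^2\le\frac{V^2(1-y)^2}{\kappa}=\kappa(p^*-p)^2 .
\]
This is \eqref{goal}. \qed

\end{document}
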